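\documentclass[12pt,letterpaper]{iopart}
\usepackage{amsfonts}
\usepackage{hyperref}

\begin{document}

\title[Barrier-free transport into deep micromirrors]{Barrier-free ion transport into deep integrated micromirrors in surface-electrode traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A micromirror recessed into an ion trap chip can collect only as much fluorescence as the position of the rf null allows. Previous chip designs compatible with shuttling cover at most about 15\% of the solid angle. We show analytically that four planar rf electrodes, driven with opposite phases, remove this restriction. They produce an exact rf null line that runs along a linear channel, turns downward and passes through the focus of an unbroken grounded mirror, with nonzero transverse confinement at every point. The construction applies to paraboloids covering any fraction of the solid angle below unity. For spherical mirrors we give explicit electrode dimensions and a closed-form bound on the confinement at the focus. One such mirror directs 45\% of the emitted rays into a relay lens of numerical aperture (NA) 0.14, and another directs 71\% into NA 0.43. These are theoretical results for ideal electrodes; no device was built or simulated.
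\end{abstract}

\pacs{37.10.Ty, 03.67.Lx, 42.15.Eq}

\tableofcontents

\section{Introduction}

Large trapped-ion processors move ions between zones that specialize in storage, gates and measurement \cite{Kielpinski}. The time needed for a measurement depends on the fraction of the fluorescence that reaches a detector \cite{Myerson}, as does the rate of photon-mediated entanglement. A useful readout zone should therefore surround the ion with collection optics, be made by wafer processing, and be reachable by shuttling.

Merrill \etal \cite{Merrill} took the first step by etching a spherical mirror into a surface-electrode trap. They shuttled ions over an NA 0.63 mirror, which covers 11\% of the solid angle, and measured 1.9 times the signal obtained over the flat surface. Their analysis, which neglects the depth of the mirror, limits the coverage to 15\% between straight rf rails and to 21\% inside an rf ring. To our knowledge the largest coverage since achieved by an optic built into a shuttling chip is the 13.3\% of the diffractive mirror of Ghadimi \etal \cite{Ghadimi}. Integrated diffractive lenses and waveguide gratings cover a few per cent \cite{Clark,Knollmann}. Macroscopic parabolic mirrors reach 50\% \cite{Chou} and 81\% \cite{Maiwald}, and a design covering 93\% has been proposed \cite{Wang}. These are point traps with no transport channel, in which electrodes protrude into the mirror or are cut from its surface.

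Two earlier ideas suggest a way to combine depth with transport. An \etal \cite{An} drove four planar electrodes with alternating phases and obtained a null line perpendicular to a flat chip. Wesenberg \cite{Wesenberg26} observed that a potential which is odd under a reflection can have exactly field-free curves of general shape in the symmetry plane, but left aside the electrodes needed to produce them. Transitions between trap heights have otherwise been designed by numerical optimization, which reduces the pseudopotential barrier without removing it \cite{Russkikh}.

Here we give a planar layout whose null line joins a horizontal channel to the focus of a recessed mirror, and we prove that the line is unbroken and confining. The rf amplitudes stay fixed during transport. As in \cite{Merrill}, the mirror is grounded and contains no electrode edges. We also find the exact limit for a conventional in-phase drive with the recess included, and show that the new layout exceeds it.

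Section \ref{sec:design} presents the layout, the main results and the ray optics. Section \ref{sec:fields} derives the electrostatic results, and section \ref{sec:trapping} evaluates two designs and their tolerances. Section \ref{sec:conclusion} summarizes the gains and the remaining work.

\section{Trap and optics design}
\label{sec:design}

The electrodes fill the plane $y=0$ outside a circular opening of radius $a$ centred on the $y$ axis. We use the gapless electrode approximation \cite{Wesenberg08} but treat the grounded recess below the opening exactly. The rf potential is $u\cos\Omega t$, where $u$ is the bounded harmonic function set by the electrode amplitudes. From a point on the axis at height $y$, the mirror subtends a half-angle $\varphi$ with $\cot\varphi=y/a$ and covers a fraction $(1-\cos\varphi)/2$ of the solid angle. Points below the chip surface have $\varphi>90^\circ$. For a spherical mirror of radius of curvature $R$ we write
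\begin{equation}
a=R\sin\beta,\qquad \nu=\frac{\pi}{\pi+\beta},\qquad 0<\beta\le\pi/2 .
\end{equation}

\subsection{Designing traps for deep micromirrors}
\label{sec:layout}

Consider first a spherical mirror with all rf electrodes driven in phase. Whatever their shapes and amplitudes, a null on the axis must have $\varphi<\varphi_*$, where $\varphi_*$ is the smallest positive root of
\begin{equation}
\cot\varphi_*+2\nu\cot 2\nu\varphi_*=0 .
\label{eq:limit}
\end{equation}
For $\nu=1$ this gives the flat-mirror value $54.7^\circ$ of \cite{Merrill}. The recess raises the limit, but $\varphi_*$ stays below $90^\circ$. Equation (\ref{eq:limit}) is derived in section \ref{sec:sphere}.

To pass this limit we use the following amplitudes on the plane outside the opening:
\begin{equation}
\fl f(x,z)=\left\{\begin{array}{ll}
(1+2\mu)V, & 0<x<w,\ z>0,\\
-V, & \mbox{elsewhere in } x>0,
\end{array}\right.
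\qquad f(-x,z)=-f(x,z).
\label{eq:layout}
\end{equation}
There are four electrodes. Two rails of width $w$ end at the mirror, and two outer electrodes fill the rest of the plane. Around the mirror they resemble the quadrants of \cite{An}, while at large $z$ they form a linear trap. The small parameter $\mu$ is a fixed trim of the rail amplitude. Positioning a null by an amplitude ratio is an established technique \cite{VanRynbach,Wang}.

Since $u$ is odd in $x$, the only field component in the plane $x=0$ is set by
\begin{equation}
g(y,z)=\partial_xu(0,y,z).
\end{equation}
The single condition $g=0$ therefore defines rf nulls \cite{Wesenberg26}. At such a point the only nonzero second derivatives of $u$ are $\partial_x\partial_yu=\partial_yg$ and $\partial_x\partial_zu=\partial_zg$. The field is locally that of a linear quadrupole of strength $|\nabla g|$. An ion of charge $e$ and mass $M$ has two transverse secular frequencies, equal at lowest order to
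\begin{equation}
\omega=\frac{e|\nabla g|}{\sqrt2M\Omega}.
\label{eq:secular}
\end{equation}

Symmetry does not ensure that the null curve through the focus reaches the channel, or that $\nabla g\neq0$ along it. We call a smooth null curve a \emph{guide} if $|\nabla g|$ has a positive lower bound on it and it tends to a horizontal line as $z\to+\infty$. We establish two results.

\emph{(i) Spherical mirrors.} Take any spherical mirror up to a hemisphere, any point $F$ on its axis between the vertex and the height $a/4$, and $w=4a$. Then for some $0<\mu\le0.051$ a guide runs from $F$ into the channel. At $F$,
\begin{equation}
\fl |\nabla g|\ge0.99\,Q(\varphi)\frac{V}{a^2},\qquad
Q(\varphi)=\frac{\nu}{\pi}\sin^5\!\varphi\,\cot\nu\varphi\left(3+\frac{2\nu^2}{\sin^2\nu\varphi}\right).
\label{eq:Q}
\end{equation}
Far down the channel the height and strength of the guide tend to
\begin{equation}
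y_\infty=w\sqrt{1+2\mu},\qquad |\nabla g|=\frac{2V}{\pi(1+\mu)w^2}.
\label{eq:channel}
\end{equation}

\emph{(ii) Mirrors of any profile.} Take any bounded, piecewise smooth recess that is symmetric under $x\to-x$ and $z\to-z$, and any point $F$ on the axis with an unobstructed vertical line above it. For every sufficiently large $w$ there is a $\mu>0$ for which a guide runs from $F$ into the channel, and (\ref{eq:channel}) holds.

The pseudopotential and its gradient vanish identically on a guide. There is thus no barrier to cross, and no rf-noise heating of the kind caused by a pseudopotential slope \cite{Blakestad}.

\subsection{Design of the mirror for a low NA relay}
\label{sec:optics}

A paraboloid collimates every ray that it intercepts from its focus. Result (ii) therefore permits aberration-free collection over any fraction of the solid angle below unity. For state detection a sphere is sufficient, since the reflected rays need only enter the relay lens \cite{Merrill}.

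Place the ion a distance $\delta R$ from the centre of curvature, towards the vertex. A ray emitted at an angle $\theta$ to the downward axis has angle of incidence $i=\arcsin(\delta\sin\theta)$. It meets the sphere at polar angle $\theta-i$ and leaves at an angle
\begin{equation}
\chi(\theta)=\theta-2\arcsin(\delta\sin\theta)
\end{equation}
to the upward axis. The rim corresponds to $\theta=\varphi$, so $\beta=\varphi-\arcsin(\delta\sin\varphi)$. The reflected ray would next meet the sphere at polar angle $\theta-3i+\pi$. This lies off the mirror, and the ray escapes after one reflection, whenever $\beta<\pi-2\arcsin\delta$.

For $1/2<\delta<1$ the function $\chi$ is convex on $(0,\pi)$, with its minimum at $\cos^2\theta=(1-\delta^2)/3\delta^2$. The largest value of $|\chi|$ occurs there or at the rim. Moving the ion beyond the paraxial focus $\delta=1/2$ balances the two. With $\delta=0.625$ and $\varphi=85^\circ$ the extremes are $-7.46^\circ$ and $7.98^\circ$, within NA 0.14. With $\delta=0.78$ and $\varphi=115^\circ$ they are $-25.06^\circ$ and $25.03^\circ$, within NA 0.43. Both designs satisfy the single-reflection condition.

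\section{Trap fields and continuity of the null line}
\label{sec:fields}

In this section $a=V=1$, $w\ge4$ and $c=1+\mu$. We split the potential as
\begin{equation}
u=c\,u_0+\mu u_1-u_2,\qquad g=c\,O+\mu E_1-E_2 .
\label{eq:split}
\end{equation}
Each $u_j$ is odd in $x$ and vanishes on the mirror. On the half-plane $x>0$, $u_0$ equals ${\rm sign}\,z$ for $x<w$, $u_1$ equals 1 for $x<w$, and $u_2$ equals 1 for $x>w$. Their other boundary values are zero. The functions $O$, $E_1$ and $E_2$ are their $x$ derivatives at $x=0$, so $O$ is odd in $z$ and the $E_j$ are even.

By the maximum principle, $0\le u_1,u_2\le1$ for $x>0$, and $0\le u_0\le1$ for $x,z>0$. At the centre of a small sphere, $\partial_xu$ and $\partial_x\partial_zu$ are positive multiples of the spherical averages of $xu$ and $xzu$. Hence $E_1$, $E_2$ and $\partial_zO$ are positive on the axis. We place a null at $F$ by choosing
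\begin{equation}
\mu=E_2(F)/E_1(F).
\label{eq:mu}
\end{equation}

\subsection{Potential of a spherical recess}
\label{sec:sphere}

Let $\rho$ and $\psi$ be polar coordinates in the $x$-$z$ plane, and introduce toroidal coordinates through
\begin{equation}
\rho=\frac{\sinh\tau}{\Lambda},\qquad y=\frac{\sin\sigma}{\Lambda},\qquad\Lambda=\cosh\tau-\cos\sigma .
\end{equation}
The vacuum is the region $0<\sigma<\pi/\nu$, bounded by the electrodes at $\sigma=0$ and the mirror at $\sigma=\pi/\nu$. On the axis $\sigma=2\varphi$. The Dirichlet Green function of this region is classical \cite{Macdonald}:
\begin{eqnarray}
G=\frac{\nu\sqrt{\Lambda\Lambda'}}{4\sqrt2\,\pi^2}\int_{{\rm arccosh}\,X}^\infty
\frac{K(\sigma-\sigma')-K(\sigma+\sigma')}{\sqrt{\cosh t-X}}\,\rmd t,\\
K(\sigma)=\frac{\sinh\nu t}{\cosh\nu t-\cos\nu\sigma},\nonumber
\end{eqnarray}
where $X=\cosh\tau\cosh\tau'-\sinh\tau\sinh\tau'\cos(\psi-\psi')$ and primes mark the source point. Its normal derivative at $\sigma'=0$ gives
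\begin{eqnarray}
u=\frac{\sqrt\Lambda}{2\sqrt2\,\pi^2}\int_{\rho'>1}\rmd x'\rmd z'\,f\,\Lambda'^{3/2}\int_X^\infty\frac{-H'(\xi)\,\rmd\xi}{\sqrt{\xi-X}},\label{eq:poisson}\\
H(\cosh t)=\frac{\nu\sin\nu\sigma}{\cosh\nu t-\cos\nu\sigma}.\nonumber
\end{eqnarray}

The in-phase limit follows at once. On the axis $X$ does not depend on $\sigma$, and $\sqrt\Lambda=\sqrt2\sin\varphi$. For $f\ge0$, $u$ is then a positive superposition of the functions
\begin{equation}
\frac{\sin\varphi\,\sin2\nu\varphi}{(\cosh\nu t-\cos2\nu\varphi)^2}.
\end{equation}
The denominator increases with $\varphi$. The logarithmic derivative of the numerator is $\cot\varphi+2\nu\cot2\nu\varphi$, which decreases through zero at $\varphi_*$. There is consequently no null with $\varphi\ge\varphi_*$. This derivative is negative at $\varphi=\pi/2$, so $\varphi_*<\pi/2$. A thin ring at the rim ($t\to\infty$) approaches the limit.

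For the layout (\ref{eq:layout}) we need a more convenient form of (\ref{eq:poisson}). If ${\rm Im}\,\xi>0$, then $t={\rm arccosh}\,\xi$ has ${\rm Re}\,t>0$ and $0<{\rm Im}\,t<\pi$. The same holds for $\nu t$, because $\nu<1$, and so ${\rm Im}\,H<0$. Moreover, $H$ is analytic off the half-line $\xi\le T_\sigma=\cos[\min(\sigma,\pi)]$, is positive for real $\xi>T_\sigma$, and vanishes at infinity. A function with these properties has a Stieltjes representation \cite{Schilling},
\begin{equation}
H(\xi)=\int_{T\le T_\sigma}\frac{m_\sigma(\rmd T)}{\xi-T},\qquad m_\sigma\ge0 .
\end{equation}
The $\xi$ integral in (\ref{eq:poisson}) becomes $(\pi/2)\int(X-T)^{-3/2}m_\sigma(\rmd T)$. On the electrodes $\Lambda'=2/(\rho'^2-1)$, and we obtain
\begin{eqnarray}
u=\frac{\sqrt\Lambda}{2\pi}\int m_\sigma(\rmd T)\int_{\rho'>1}f\,{\cal N}^{-3/2}\,\rmd x'\rmd z',\label{eq:mixture}\\
\fl {\cal N}=(\rho'^2-1)(X-T)=(\rho'^2+1)\cosh\tau-(\rho'^2-1)T-2\Lambda(xx'+zz').\nonumber
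\end{eqnarray}
Since $m_\sigma$ is positive, a linear inequality proved for each $T$ holds for the full potential.

\subsection{The null line above the mirror}
\label{sec:far}

This part of the argument holds for any symmetric recess. In $y>0$ the potential is the Poisson integral of its values on $y=0$. Let $g^0$ be the value of $g$ for a flat chip with the pattern (\ref{eq:layout}) continued across the opening. With $b^2=y^2+w^2$ and $r^2=y^2+z^2$, direct integration gives
\begin{equation}
\fl O^0=\frac{2z}{\pi}\left[\frac1{yr}-\frac{y}{b^2\sqrt{b^2+z^2}}\right],\qquad
E_1^0=\frac{2w^2}{\pi yb^2},\qquad E_2^0=\frac{2y}{\pi b^2}.
\end{equation}
It follows that
\begin{equation}
\partial_zg^0\ge\frac{2cy}{\pi}W(r^2),\qquad W(r^2)=r^{-3}-(r^2+16)^{-3/2}.
\end{equation}
The recess contributes an integral over the half of the opening with $x'>0$,
\begin{equation}
\fl g-g^0=-\frac{3y}{\pi}\int\Delta\,x'\,k(z-z')\,\rmd x'\rmd z',\qquad k(\zeta)=(x'^2+y^2+\zeta^2)^{-5/2},
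\end{equation}
where $\Delta=c\,({\rm sign}\,z'-u_0)+[\mu(1-u_1)+u_2]$. The first term of $\Delta$ is odd in $z'$ and the second is even. Each lies between 0 and $c$ for $z'>0$.

The odd term adds to $\partial_zg$ the amount $(3y/\pi)\int\Delta_{\rm odd}\,x'\int_{z-z'}^{z+z'}k''(\zeta)\,\rmd\zeta\,\rmd x'\rmd z'$, taken over the quarter disc. We have $k''\ge-5y^{-7}$ everywhere, and $k''\ge0$ when $6\zeta^2\ge1+y^2$. Since $\int2x'z'\,\rmd x'\rmd z'=1/4$, this term lowers $\partial_zg$ by at most $(2cy/\pi)(15/8)y^{-7}$. It does not lower it at all for $z\ge z_1=1+\sqrt{(1+y^2)/6}$.

For the even term we use $|k'|\le1.2\,y^{-6}$ and $\int x'\,\rmd x'\rmd z'=2/3$ over the half disc. It lowers $\partial_zg$ by at most $(2cy/\pi)\,1.2\,y^{-6}$. It does not lower it for $z\ge1$, where $k'(z-z')\le0$.

Thus $\partial_zg>0$ for all $z\ge-1$, provided that
\begin{equation}
W(y^2+1)>\frac{15}{8y^7}+\frac{1.2}{y^6},\qquad W(y^2+z_1^2)>\frac{15}{8y^7}.
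\label{eq:farcond}
\end{equation}
At $y=1.66$ these read $0.1260>0.1114$ and $0.0589>0.0540$. They persist for larger $y$. Indeed, the arguments of $W$ divided by $y^2$ decrease with $y$, while
\[
y^6W(ny^2)=\frac32\int_0^{16}y^6(ny^2+t)^{-5/2}\,\rmd t
\]
increases with $y$ and decreases with $n$.

It remains to find a change of sign. Since $E_1\le E_1^0$ and $E_2\ge E_2^0$,
\begin{equation}
g(y,0)\le\frac{2(\mu w^2-y^2)}{\pi yb^2},\qquad g(y,+\infty)=\frac{2(y_\infty^2-y^2)}{\pi yb^2}.
\label{eq:signs}
\end{equation}
Choose any $Y$ with $1.66\le Y<y_\infty$ and $Y^2>\mu w^2$. In the region $y\ge Y$, $z\ge-1$, the nulls then form one smooth curve $z=Z(y)>0$, defined for $Y\le y<y_\infty$, on which $\partial_zg>0$. Because $g(y_\infty,z)<0$ at every finite $z\ge-1$, we have $Z\to\infty$ as $y\to y_\infty$. The recess contribution and its derivatives vanish in that limit, so differentiating $g(y,+\infty)$ gives (\ref{eq:channel}). A positive continuous function with a positive limit is bounded away from zero, and this curve is therefore a guide.

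\subsection{The null line near a spherical mirror}
\label{sec:near}

We now set $w=4$ and connect $F$ to this guide. In the plane $x=0$ let $s=\tau\,{\rm sign}\,z$, $S=\sinh s=\Lambda z$ and $C=\cosh s$. Differentiating (\ref{eq:mixture}) gives
\begin{equation}
\fl g=\frac{3\Lambda^{3/2}}{\pi}\int\hat g(s)\,m_\sigma(\rmd T),\qquad
\hat g(s)=\int_{x'>0,\ \rho'>1}\frac{f\,x'\,\rmd x'\rmd z'}{(N-2Sz')^{5/2}},
\label{eq:ghat}
\end{equation}
with $N=C(\rho'^2+1)-T(\rho'^2-1)$. As in (\ref{eq:split}), $\hat g=c\hat O+\mu\hat E_1-\hat E_2$. We work in the strip $\sigma\ge\pi/3$, $|S|\le1/5$, where $T\le1/2$. Primes on hatted functions denote $s$ derivatives.

At $s=0$ we have $N=N_0=(1-T)(\rho'^2+v^2-1)$, where $v^2=2/(1-T)$ and $0<v\le2$. The integrals are elementary. Omitting a common factor $(1-T)^{-5/2}$,
\begin{eqnarray}
\hat E_1(0)+\hat E_2(0)=J=\frac{2(v^2+v+1)}{3v^3(v+1)},\qquad\hat E_2(0)=\frac{2}{3(15+v^2)},\\
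\fl B\equiv\hat O'(0)=\frac{(3+2v^2)(1-\kappa)}{6v^3},\qquad\kappa=\frac{2v^5}{(3+2v^2)(15+v^2)^{3/2}}.
\end{eqnarray}
Both $\kappa$ and $\hat E_2(0)/B$ increase with $v$, so their values at $v=2$ bound them. Also
\[
\frac{v^2+v+1}{v+1}=1+\frac{2v^2}{3}+\frac{v^2(1-2v)}{3(1+v)}\le\frac{82}{81}\left(1+\frac{2v^2}{3}\right).
\]
Together these give
\begin{equation}
\kappa\le0.071,\qquad\hat E_2(0)\le0.165B,\qquad\hat E_1(0)\le1.46B .
\end{equation}
At $F$ the height is at most $1/4$, so only $v^2\le17/16$ occurs in the measure. There $\kappa<0.01$, $\hat E_2(0)\le2/45$ and, since $J$ decreases with $v$, $J\ge0.927$. Equation (\ref{eq:mu}) then gives $\mu\le0.051$.

We next bound the three terms for $0\le S\le1/5$; parity covers negative $S$. Put $\lambda=2S|z'|/N$. From $T\le1/2$ we obtain
\begin{equation}
\fl N\ge\frac{\rho'^2+1}{2},\qquad1\le\frac{N}{N_0}\le1+2(C-1)\le1.04,\qquad
\lambda\le\frac{4S\rho'}{\rho'^2+3}\le\frac{2S}{\sqrt3}.
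\end{equation}
Also $\lambda$ increases with $s$, because $CT<1$.

Pairing the sources at $\pm z'$ writes $\hat O$ as the integral over one rail of
\[
10\,x'z'\,SN^{-7/2}\,\frac{(1-\lambda)^{-5/2}-(1+\lambda)^{-5/2}}{5\lambda}.
\]
The last factor increases from 1, and $\partial_s(SN^{-7/2})\ge(1-7S^2)N^{-7/2}$. With $1.04^{-7/2}>0.871$ this yields
\begin{equation}
\hat O\ge0.871\,SB,\qquad\hat O'\ge0.627B .
\end{equation}

The same pairing in $\hat E_1$ produces the factor $[(1-\lambda)^{-5/2}+(1+\lambda)^{-5/2}]/2\le1.27$. For its derivative, $(\partial_sX)^2\le X^2-1$ implies $|\partial_s\ln(X-T)|\le\sqrt{X^2-1}/(X-1/2)\le2/\sqrt3$. Hence $|\hat E_1'|\le(5/\sqrt3)\hat E_1$, and
\begin{equation}
\mu\hat E_1\le0.095B,\qquad\mu|\hat E_1'|\le0.275B .
\end{equation}

Completing the square in $z'$ gives the third term exactly. With the common factor restored,
\[
\hat E_2=\frac{2(C-T)^{-5/2}}{3(16+\eta)},\qquad\eta=\frac{1-T^2}{(C-T)^2}>-1 .
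\]
Therefore $-\hat E_2'/\hat E_2=[S/(C-T)]\,[1/2+32/(16+\eta)]$ lies between 0 and 1.054, and
\begin{equation}
\hat E_2\le0.165B,\qquad|\hat E_2'|\le0.174B .
\end{equation}

Combining these bounds, we have for every $T\le1/2$
\begin{eqnarray}
\hat g'\ge(0.627-0.275-0.174)B>B/6\qquad&\mbox{for }|S|\le1/5,\nonumber\\
\hat g\ge(0.174-0.165)B>0&\mbox{at }S=1/5,\\
\hat g\le(-0.174+0.095)B<0&\mbox{at }S=-1/5.\nonumber
\end{eqnarray}
By (\ref{eq:ghat}), $g$ has exactly one zero in the strip for each $\sigma\ge\pi/3$, and $\partial_sg>0$ there. These zeros form a smooth arc through $F$. At $\sigma=\pi/3$ the arc has $1.666<y\le\sqrt3$ and $|z|\le0.4$. It thus ends on the guide of section \ref{sec:far}, which applies with $Y=1.66$ because $\mu w^2<0.82$. Since $\nabla g\neq0$ at the joint, the two pieces form one smooth curve.

Finally, $\partial_z=\Lambda\partial_s$ on the axis, and so
\begin{equation}
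\partial_zO=\frac{\sin^5\varphi}{\pi}\int(1-\kappa)\left[\frac{3}{1-T}+\frac{4}{(1-T)^2}\right]m_\sigma(\rmd T).
\label{eq:curv}
\end{equation}
Without the factor $1-\kappa$ the integral is $3H(1)-4H'(1)$. Here $H(1)=\nu\cot\nu\varphi$ and $H'(1)=-\nu^3\cot\nu\varphi/(2\sin^2\nu\varphi)$, so the right side becomes $Q(\varphi)$. At $F$ we have $\partial_zg=c\,\partial_zO$ and $\kappa<0.01$, which gives (\ref{eq:Q}) and completes the proof of (i). The bound $\hat g'>B/6$ shows in addition that $|\nabla g|\ge Q(\sigma/2)/7$ along the whole arc.

\subsection{Mirrors of arbitrary profile}
\label{sec:general}

Suppose the recess lies above $y=-L$. Let $u_b$ be the bounded harmonic function in $y>-L$ whose boundary values are ${\rm sign}\,x$ for $|x|>w$ and zero otherwise. For $|x|<w$,
\begin{equation}
\pi u_b=\arctan\frac{y+L}{w-x}-\arctan\frac{y+L}{w+x},
\end{equation}
which is of order $w^{-2}$ on bounded sets. If $w\ge L/2$, then $u_b\ge1/4$ on the part $x>w$ of the electrode plane. The maximum principle gives $0\le u_2\le4u_b$ for $x>0$. By interior derivative estimates, $E_2$ and $\partial_zE_2$ are also of order $w^{-2}$ near any fixed segment of the axis.

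Both $E_1$ and $\partial_zO$ increase with $w$ on the axis. By (\ref{eq:mu}), $\mu w^2$ is therefore bounded. We can fix a $Y\ge1.66$ above $F$ such that section \ref{sec:far} applies for all large $w$.

On the axis between $F$ and $Y$, $\partial_zO$ is at least its positive minimum for $w=4$. Since $|u_j|\le1$, all derivatives are bounded near this segment uniformly in $w$. There is thus a thin rectangle around the segment, independent of $w$, on which $\partial_zO$ exceeds a fixed positive constant. On this rectangle $\mu E_1-E_2$ and its $z$ derivative tend to zero as $w\to\infty$. For large $w$, then, $\partial_zg>0$ in the rectangle and $g$ has opposite signs on its two vertical sides. The resulting arc of zeros passes through $F$ and joins the guide at height $Y$. This proves (ii).

\section{Trapping and collection enhancement}
\label{sec:trapping}

Table \ref{tab:designs} evaluates the two spherical designs for an isotropic emitter in geometrical optics. They use the two relay apertures considered in \cite{Merrill}. For a reflectivity of 85\%, that work projects collection efficiencies of 12\% at NA 0.14 and 17\% at NA 0.43. At the same reflectivity, the reflected light alone gives 39\% and 60\% here. Both designs also exceed the coverage available to any in-phase drive with the same mirror.

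\begin{table}
\caption{\label{tab:designs}Spherical designs with $w=4a$. The in-phase limit is the coverage corresponding to (\ref{eq:limit}) for the same mirror.}
\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
&Shallow&Deep\\
\mr
Ion offset $\delta$&0.625&0.78\\
Collection half-angle $\varphi$&$85^\circ$&$115^\circ$\\
Mirror half-angle $\beta$&$46.5^\circ$&$70.0^\circ$\\
Ion height above the surface&$0.087a$&$-0.466a$\\
Distance from ion to vertex&$0.52a$&$0.23a$\\
Relay NA&0.14&0.43\\
Solid-angle coverage&45.6\%&71.1\%\\
In-phase limit&30\%&34\%\\
$Q(\varphi)$&0.459&0.072\\
\br
\end{tabular}
\end{indented}
\end{table}

As an example take $^{40}$Ca$^+$ with $a=60\ \mu$m and $\Omega=2\pi\times62.3$ MHz, as in \cite{Merrill}, and $V=100$ V. In (\ref{eq:secular}), a strength $V/a^2$ corresponds to 19.3 MHz. The transverse frequency at the focus is then at least 8.7 MHz for the shallow design and 1.3 MHz for the deep one. In the channel it is about 0.73 MHz, at a height of about 250 $\mu$m. On the axis $Q$ peaks at 0.62 and 0.66 for the two mirrors, corresponding to a Mathieu parameter near 0.6. Between the end of the arc of section \ref{sec:near} and the asymptotic channel, we have proved that the confinement is bounded away from zero but have not evaluated its minimum.

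Equation (\ref{eq:curv}) also bounds the confinement in a paraboloid. The sphere tangent to the paraboloid along its rim has $\beta=\varphi/2$ and lies inside it. It contains the focus when $\varphi<120^\circ$. Enlarging the recess can only increase $u_0$ in the quadrant $x,z>0$, so (\ref{eq:Q}) applies with this $\beta$ whenever $\cot\varphi\le1/4$ and $\varphi<120^\circ$. A paraboloid covering half the solid angle thus has $|\nabla g|\ge0.36V/a^2$ at its focus. Result (ii) does not specify the rail width needed in this case, and much deeper paraboloids will confine weakly because they screen the field.

Motion along the guide is controlled by dc potentials. These can be applied outside the mirror by dividing the rf electrodes into capacitively linked segments. Such segments can set the static field and the traceless curvature at any point $p$ independently. If they could not, some nonzero combination $D_p$ of first and traceless second derivatives would make $D_pG(p,p')$ vanish, together with its normal derivative, on the flat electrodes. Unique continuation would make it vanish everywhere, contradicting its dipole or quadrupole singularity at $p$. By compactness, finitely many segments suffice for any finite stretch of the guide. A well with zero static field and sufficiently weak curvature along the guide can therefore be moved from the channel to $F$, confining the ion in three dimensions without excess micromotion.

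Because $\nabla g\neq0$, a finite stretch of the guide survives any sufficiently small perturbation that keeps $u$ odd in $x$. Examples are narrow gaps, distant electrode boundaries and symmetric errors in the mirror profile. A lateral error along $z$ is corrected with $\mu$. A vertical error in the focal position is corrected by moving the ion along the guide, with $\mu$ reset by (\ref{eq:mu}).

The balance of the two phases is more demanding. Setting $f=\epsilon V$ in (\ref{eq:mixture}) shows that a common-mode amplitude produces the potential $\epsilon V\nu\sin\varphi\cot\nu\varphi$ on the axis. In the shallow design its gradient at the focus is $0.70\,\epsilon V/a$. For the parameters above, $\epsilon=10^{-3}$ drives about 18 nm of micromotion along the guide.

The large coverage has two further costs. The ion is close to the mirror, 31 $\mu$m and 14 $\mu$m from the vertex in our example, which will increase surface-induced heating. It is also too low to be reached by a beam skimming a large chip. Cooling and state preparation can take place higher on the guide, but excitation at the focus must come through the opening. The reflected excitation light must then be removed by masking, time gating or spectral filtering.

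\section{Conclusions}
\label{sec:conclusion}

We have shown that planar rf electrodes and a shuttling channel impose no ceiling on the solid angle of an integrated mirror. Four electrodes at fixed amplitudes carry an exact, confining null line to the focus of a grounded mirror of any symmetric profile. For spherical mirrors, rails four times as wide as the mirror opening's radius are sufficient. The two explicit designs cover 45.6\% and 71.1\% of the solid angle, compared with the 13.3\% demonstrated on a chip \cite{Ghadimi} and the 21\% limit of the earlier analysis \cite{Merrill}.

These figures are calculated, and an experiment is needed to turn them into measured efficiencies. We have not computed the trap depth or optimized the dc segments. The mirror forms the end of a channel, so an array of readout zones will also need junctions. Single-mode coupling will require a paraboloid or a corrector for the sphere, and an explicit rail width for the paraboloid is a natural next calculation.

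\end{document}
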